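\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\measures}{\mathcal M^*}

\begin{document}

\title[The exact tail criterion for determinacy]{Determinate multidimensional measures,\\ the exact tail criterion\\ and straightening weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which bounds on the marginal tails of a measure on $\Rn$ force it to be determinate. The same bounds are exactly those that force the polynomials to be dense in the associated $L_p$-spaces, $1\leq p<\infty$. The criterion is that all solutions of an explicit second order differential equation are eventually affine. No symmetry, convexity or regularity is assumed.

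This replaces de Jeu's sufficient integral criterion by a more general one, which is necessary and sufficient for all coordinatewise monotone weights, and it solves Bernstein's approximation problem for these weights. The Hamburger and Stieltjes forms of Carleman's theorem are special cases. We also obtain an exact criterion for measures on convex cones.
\end{abstract}

\maketitle

\section{Introduction and overview}

Write $(\,.\,,\,.\,)$ and $\Vert\,.\,\Vert$ for the inner product and norm of $\Rn$, and $\measures$ for the positive Borel measures on $\Rn$ with finite moments of all orders. An element of $\measures$ is \emph{determinate} if no other element has the same moments. We say that $\mu\in\measures$ has the \emph{density property} if, for all $1\leq p<\infty$, the polynomials are dense in $L_p(\Rn,\mu)$, and so is the span of $\{e^{i(\xi,x)}\mid\xi\in S\}$ whenever the closure of $S\subset\Rn$ has an interior point. A \emph{weight} is a bounded non-negative function.

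The first main theorem of de Jeu \cite[Theorem 4.1]{deJeu} states that $\mu$ is determinate and has the density property if
\begin{equation}\label{eq:int}
\int_\Rn w(x)^{-1}\,d\mu(x)<\infty
\end{equation}
for a measurable weight $w$ which is quasi-analytic. This means that, for all $v_j$ in some basis, $\sum_m\Vert(v_j,x)^mw(x)\Vert_\infty^{-1/m}=\infty$. Such a condition sees only the heavier of the two tails in each direction, and only a convex regularization of it. It is far from necessary. We ask for precisely which weights \eqref{eq:int} has these consequences, and we answer the question for all weights that decrease away from the origin in each coordinate.

\begin{definition}\label{def:main}
A Borel measurable weight $w$ on $\Rn$ is \emph{monotone} if $\Vert x\Vert^dw(x)$ is bounded for each $d\geq0$, and $w(s_1x_1,\ldots,s_nx_n)\geq w(x)$ for all $x\in\Rn$ and $s_1,\ldots,s_n\in[0,1]$.

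For a monotone weight $w$ on $\R$ put
\[
q_\pm(t)=-\log w(\pm e^t),\qquad a=\min(q_+,q_-),\qquad b=\max(q_+,q_-),
\]
the value $+\infty$ being allowed. We call $w$ \emph{straightening} if every solution of
\begin{equation}\label{eq:ode}
y''(t)=\max\Big\{0,\ \tfrac14\big(y(t)-a(t)\big),\ y(t)-b(t)\Big\}
\end{equation}
is affine for all sufficiently large $t$.
\end{definition}

Solutions are understood to have a locally absolutely continuous derivative. The right hand side is $1$-Lipschitz in $y$, so each initial value problem has a unique solution on $\R$.

\begin{theorem}\label{thm:weights}
Let $w$ be a monotone weight on $\Rn$. The following are equivalent.
\begin{enumerate}
\item The restriction of $w$ to each coordinate axis is straightening.
\item Every positive Borel measure satisfying \eqref{eq:int} is determinate.
\item Every such measure has the density property.
\item For every such measure $\mu$ the polynomials are dense in $L_1(\Rn,\mu)$.
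\end{enumerate}
If $w$ is continuous and strictly positive, these hold if and only if the polynomials are dense in $\{f\mid fw\in C_0(\Rn)\}$ with the norm $\Vert fw\Vert_\infty$.
\end{theorem}

To test a given measure one need not look for a weight, since its own tails can be used. Fix a basis $\{v_1,\ldots,v_n\}$. For $\mu\in\measures$ define monotone weights $T_{\mu,j}$ on $\R$ by $T_{\mu,j}(0)=\mu(\Rn)$ and
\[
T_{\mu,j}(\pm r)=\mu\{x\mid\pm(v_j,x)\geq r\}\qquad(r>0).
\]

\begin{theorem}\label{thm:tails}
Let $\mu\in\measures$. If $T_{\mu,1},\ldots,T_{\mu,n}$ are all straightening, then $\mu$ is determinate and has the density property. If one of them is not, then there is an indeterminate $\nu\in\measures$, with the polynomials not dense in $L_1(\Rn,\nu)$, such that
\[
T_{\nu,j}(r)=(1+o(1))\,T_{\mu,j}(r)\qquad(|r|\to\infty;\ j=1,\ldots,n).
\]
\end{theorem}

Thus no criterion that depends only on the asymptotic size of these $2n$ tails can improve on Theorem~\ref{thm:tails}.

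The form of \eqref{eq:ode} can be motivated as follows. Think of $y(t)$ as the maximum of $\log|P|$ on the circle $|z|=e^t$, where $P$ is an extremal polynomial subject to $|P|w\leq1$. At a given scale the constraint is felt on no half-line, on one, or on both. The corresponding Phragm\'en--Lindel\"of exponents are $0$, $\frac12$ and $1$, and their squares are the coefficients in \eqref{eq:ode}. The difficulty is that the regime may change infinitely often, while potential theoretic estimates lose a constant factor at each change. We show that a single dilation and power of the weight pay for all these losses.

Let us compare these results with the literature. Other multivariable extensions of Carleman's theorem are found in \cite{CP,PS}. Recent tail conditions such as those in \cite{LS} imply Carleman's condition. The work closest to ours concerns Bernstein's approximation problem on the line. The general criteria of Mergelyan \cite{Mergelyan}, de Branges \cite{deBranges} and Poltoratski \cite{Poltoratski} need no monotonicity, but they involve a search over all polynomials, or over classes of entire functions or of discrete sequences. Explicit criteria have required regularity.

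For even weights with $q_+$ convex, the criterion is $\int^\infty q_+e^{-t}\,dt=\infty$ \cite{IK,Carleson}. Answering a question of Mergelyan and Ehrenpreis, Volberg \cite{Volberg} proved that
\begin{equation}\label{eq:volberg}
\int^\infty q_+(t)e^{-t/2}\,dt=\int^\infty q_-(t)e^{-t}\,dt=\infty
\end{equation}
suffices for very regular non-symmetric weights. M.~Sodin \cite{MSodin} replaced the hypotheses on the positive half-line by an optimal density hypothesis there, which does not require monotonicity, while keeping a regularity condition on $q_-$. He also showed that \eqref{eq:volberg} does not suffice when $q_\pm$ are merely convex. S.~Sodin \cite{SSodin} proved that it does suffice if $q_+(t)$ and $q_-(2\log s)$ are convex in $t$ and $s$, and deduced determinacy. Without convexity even symmetric weights are delicate. Borichev \cite{Borichev} constructed an even monotone weight for which the polynomials are dense although the convex minorant of $q_+$ fails the integral test; see \cite{AI} for another counterexample concerning monotone weights. To our knowledge no explicit necessary and sufficient condition was known for even monotone weights, nor for non-symmetric weights with $q_\pm$ convex. Theorem~\ref{thm:weights} covers both classes.

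Section~\ref{sec:weights} studies equation \eqref{eq:ode} and gives practical conditions and an example. Section~\ref{sec:alt} contains the analytic core, an alternative for polynomials on the line. Theorems~\ref{thm:weights} and \ref{thm:tails} are deduced in Section~\ref{sec:Hamburger}, and cones are treated in Section~\ref{sec:Stieltjes}. Section~\ref{sec:closing} shows that, without coordinatewise monotonicity, testing on lines through the origin is no longer enough.

\section{Straightening weights}\label{sec:weights}

A \emph{profile} is a non-decreasing function $q:\R\to(-\infty,\infty]$ which is bounded below and satisfies $q(t)/t\to\infty$ as $t\to\infty$. The functions $q_\pm$ of a monotone weight are profiles, and we apply the word straightening to pairs of profiles as well. Solutions of \eqref{eq:ode} are convex. A solution is eventually affine as soon as it has an affine majorant near $+\infty$, for then $y<a$ eventually.

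\begin{lemma}\label{lem:compare}
Let $(q_+,q_-)$ be straightening, let $A>0$ and $h\in\R$, and let $\tilde q_\pm$ be profiles with $\tilde q_\pm(t)\geq Aq_\pm(t+h)$ for large $t$. Then $(\tilde q_+,\tilde q_-)$ is straightening.
\end{lemma}

\begin{proof}
The substitution $y\mapsto Ay(\,\cdot+h)$ reduces us to $\tilde q_\pm\geq q_\pm$ on some $[T,\infty)$. Let $\tilde y$ and $y$ solve the respective equations, with $\tilde y(T)\leq y(T)$ and $\tilde y'(T)\leq y'(T)$. The right hand side of \eqref{eq:ode} is non-decreasing and $1$-Lipschitz in $y$, and non-increasing in $a$ and $b$. Hence $d=\max(\tilde y-y,0)$ satisfies $d(t)\leq\int_T^t(t-s)d(s)\,ds$. By Gronwall's lemma $\tilde y\leq y$ on $[T,\infty)$.
\end{proof}

In particular, positive multiples and positive powers of $w$ are straightening if and only if $w$ is.

Call a pair of profiles \emph{normal} if both vanish on $(-\infty,0]$. Given profiles $q_\pm\geq0$ and numbers $A>0$, $h\in\R$, $T\geq0$, let $g_\pm$ equal $Aq_\pm(\,\cdot+h)$ on $(T,\infty)$ and $0$ elsewhere, and define $\tilde q_\pm$ by $\exp(-\tilde q_\pm(t))=\int_{t-1}^t\exp(-g_\pm(s))\,ds$. We call this pair the \emph{regularization} with parameters $(A,h,T)$. It is continuous with values in $[0,\infty]$, it vanishes on $(-\infty,T]$, and
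\begin{equation}\label{eq:reg}
\tilde q_\pm(t)\leq Aq_\pm(t+h)\quad(t\in\R),\qquad
\tilde q_\pm(t)\geq Aq_\pm(t+h-1)\quad(t>T+1).
\end{equation}
It is straightening if and only if the original pair is.

For a normal pair and $c>0$, let $y_c$ be the solution of \eqref{eq:ode} which equals $ce^t$ for $t\leq0$. By the comparison in the last proof, the pair is straightening if and only if every $y_c$ is eventually affine. We write $q_{1/2}=a$ and $q_1=b$.

\begin{lemma}\label{lem:ode}
For a normal pair, $y=y_c$, $t\leq s$ and $\kappa\in\{\frac12,1\}$ we have
\begin{gather}
0<y'\leq y,\quad\text{and hence}\quad y(t)\leq y(s)\leq e^{s-t}y(t),\label{eq:y1}\\
y(t)\leq3e^{\kappa(t-s)}y(s)+\int_t^se^{\kappa(t-\tau)}q_\kappa(\tau)\,d\tau,\label{eq:y2}\\
\int_t^\infty e^{t-\tau}\min(y,b)(\tau)\,d\tau\leq3y(t).\label{eq:y3}
\end{gather}
If $y\leq b$ on $(t,s)$, then also
\begin{equation}\label{eq:y4}
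e^{(t-s)/2}y(s)+\frac12\int_t^se^{(t-\tau)/2}\min(y,a)(\tau)\,d\tau\leq3y(t).
\end{equation}
\end{lemma}

\begin{proof}
By convexity $y,y'>0$. Since $a,b\geq0$ we have $y''\leq y$. So $(y-y')e^t$ is non-decreasing, and it vanishes for $t\leq0$. This gives \eqref{eq:y1}. Put $E_\kappa=(\kappa y+y')e^{-\kappa t}$. Then
\[
\kappa ye^{-\kappa t}\leq E_\kappa\leq(\kappa+1)ye^{-\kappa t},\qquad E_\kappa'=(y''-\kappa^2y)e^{-\kappa t}.
\]
Now integrate $E_\kappa'$. For \eqref{eq:y2} use $y''-\kappa^2y\geq-\kappa^2q_\kappa$. For \eqref{eq:y3} use $y-y''\geq\frac34\min(y,b)$. For \eqref{eq:y4} use that $\frac14y-y''=\frac14\min(y,a)$ where $y\leq b$.
\end{proof}

For regular weights the criterion reduces to the divergence of integrals.

\begin{proposition}\label{prop:explicit}
Let $(q_+,q_-)$ be a pair of profiles.
\begin{enumerate}
\item If it is straightening, then $\int^\infty ae^{-t/2}\,dt=\int^\infty be^{-t}\,dt=\infty$.
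\item It is straightening if $a\geq g$ near $\infty$ for a finite convex function $g$ with $\int^\infty ge^{-t}\,dt=\infty$.
\item The pair $(q_+,\infty)$ is straightening if and only if $(q_+(2\,\cdot),q_+(2\,\cdot))$ is. This holds if $q_+\geq g$ near $\infty$ for a finite convex $g$ with $\int^\infty ge^{-t/2}\,dt=\infty$.
\item Suppose that $\int^\infty q_-e^{-t}\,dt=\infty$ and that, for some $\delta\in(0,1]$, we have $q_-(s)\geq\delta e^{(s-t)/2}q_-(t)$ for all large $t$ and all $s\geq t$. Then $(q_+,q_-)$ is straightening if and only if $(q_+,\infty)$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
After adding a constant and regularizing, which changes only $g$ and $\delta$, we may take the pair to be normal and continuous.

(1) If $c>\int_0^\infty q_\kappa e^{-\kappa t}\,dt$, then $y_c$ grows exponentially by \eqref{eq:y2}.

(2) Replace $g$ by $g(\max(t,T))-g(T)$ with $T$ large. By Lemma~\ref{lem:compare} we may assume that $q_+=q_-=g$. By \eqref{eq:y3} the open set $\{y_c<g\}\subset(0,\infty)$ is not empty. On a component of it $y_c$ is affine. So $g-y_c$ is convex and positive there, and vanishes at the left endpoint. It therefore increases, and the component is unbounded.

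(3) The first equation is $y''=\frac14\max(y-q_+,0)$, and $y\mapsto y(2\,\cdot)$ transforms it into the second. Now use (2).

(4) Necessity follows from Lemma~\ref{lem:compare}. For sufficiency, \eqref{eq:y3} provides arbitrarily large $T$ with $3y_c(T)<\delta q_-(T)$. If $s>T$ were the first point with $y_c(s)=q_-(s)$, then \eqref{eq:y4} would give $y_c(s)\leq3e^{(s-T)/2}y_c(T)<q_-(s)$. Thus $y_c<q_-$ on $[T,\infty)$, and there $y_c$ solves the equation of $(q_+,\infty)$.
\end{proof}

The regularity conditions on $q_-$ in \cite{Volberg,MSodin,SSodin} all make $q_-e^{-t/2}$ eventually increasing. For monotone weights, (3) and (4) thus give a common generalization of those theorems.

For irregular weights the two integrals in (1) do not decide the matter. In the next example both diverge for every value of the parameter.

\begin{proposition}\label{prop:example}
Let $\rho>1$, $t_k=\rho^k$ and $I_k=[t_k,t_{k+1})$ for $k\geq0$. Put $q_\pm=0$ on $(-\infty,1)$, and
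\[
q_+(t)=e^{t/2},\qquad q_-(t)=\max(e^{t/2},e^{t_k})\qquad(t\in I_k).
\]
This pair is straightening if and only if $\rho<2$.
\end{proposition}

\begin{proof}
Let $\rho<2$, so that $b=e^{t_k}$ on $I_k$. Put $y=y_c$ and $\epsilon_k=y(t_k)e^{-t_k}$. By \eqref{eq:y3}, $\epsilon_k\to0$. Suppose that $\epsilon_k<1$ and $y(t_{k+1})>e^{t_k}$, and take $s\in I_k$ with $y(s)=e^{t_k}$. Then \eqref{eq:y1} and \eqref{eq:y4} give $\epsilon_{k+1}\leq e^{t_k-s}\leq9\epsilon_k^2$. Since $\epsilon_k\geq c\exp(-\rho^k)$ and $\rho<2$, this cannot happen for all large $k$.

So $y(t_{k+1})\leq e^{t_k}$ for some $k$ as large as we wish. For as long as $y\leq b$ after $t_{k+1}$, \eqref{eq:y4} gives
\[
y(t)\leq3e^{t_j}e^{-(1-\rho/2)(t_j-t_k)}<e^{t_j}\qquad(t\in\overline{I_j},\ j>k).
\]
Hence $y<b$ from $t_{k+1}$ on. There $y$ solves the equation of $(q_+,\infty)$, so it is eventually affine by Proposition~\ref{prop:explicit}(3).

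Let $\rho\geq2$, so that $b\leq e^{t_{k+1}/2}$ on $I_k$. The function $E=E_{1/2}$ from the proof of Lemma~\ref{lem:ode} satisfies $E'\geq\max(-\frac14,\frac12E-be^{-t/2})$. Put $\ell=4\log(2\rho)$. If $k$ is large and $E(t_k)\geq t_{k+1}$, then $E\geq t_{k+1}/2$ on $I_k$, and so $E'\geq E/4$ on $[t_{k+1}-\ell,t_{k+1})$. This gives $E(t_{k+1})\geq t_{k+2}$. A large $c$ starts the induction, and then $y_c$ grows exponentially.
\end{proof}

\section{The polynomial alternative}\label{sec:alt}

The aim of this section is the following theorem. Testing density by the values of polynomials at a non-real point goes back to M.~Riesz and to Mergelyan \cite{Mergelyan}; our task is to estimate these values.

\begin{theorem}\label{thm:alt}
Let $w$ be a monotone weight on $\R$.
\begin{enumerate}
\item If $w$ is not straightening, there is a real Borel measure $\sigma\neq0$ with $\int w^{-1}\,d|\sigma|<\infty$ which annihilates all polynomials.
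\item If $w$ is straightening, then for each $\epsilon>0$ there is a polynomial $P$ with $P(i)=1$ and $|P|w\leq\epsilon$ on $\R$.
\end{enumerate}
\end{theorem}

Throughout the section $C\geq1$ denotes an absolute constant, which may change from line to line. In particular it never depends on the parameter $L$ below. We start with upper estimates.

\begin{lemma}\label{lem:upper}
Let $u\geq0$ be continuous and subharmonic on $\C$, put $M(t)=\max_{|z|=e^t}u(z)$, and let $g:\R\to[0,\infty]$ be non-decreasing. Suppose that $u(\pm e^\tau)\leq g(\tau-2)$ for all $\tau$, either for both signs, in which case we put $\kappa=1$, or for one fixed sign, in which case we put $\kappa=\frac12$. Then
\[
M(t)\leq C\Big(e^{\kappa(t-s)}M(s)+g(t)+\int_t^se^{\kappa(t-\tau)}g(\tau)\,d\tau\Big)\qquad(t\leq s).
\]
\end{lemma}

\begin{proof}
For $\kappa=1$ we only use $u(\pm e^\tau)\leq g(\tau-1)$. Let $|z|=r=e^t$ and $R=e^s$. As $M$ is non-decreasing, we may assume $R>2r$. In the upper or lower half-disc of radius $R$, the harmonic measure of the arc at $z$ is at most $2r/R$. So $u(z)$ is at most $2M(s)r/R$ plus the Poisson integral of $u1_{[-R,R]}$. On $[-2r,2r]$ we have $u\leq g(t)$, and for $|x|>2r$ the Poisson kernel is at most $4r/(\pi x^2)$. This proves the estimate. For $\kappa=\frac12$ apply it to $u(\pm z^2)$ and $g(2\,\cdot)$.
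\end{proof}

\begin{proposition}\label{prop:upper}
There is an absolute constant $L\geq1$ with the following property. Let $(q_+,q_-)$ be a continuous normal pair for which $y_c$ is not eventually affine. If a polynomial $P$ satisfies $\log|P(\pm e^t)|\leq q_\pm(t-2L-2)$ for all $t$ and both signs, then $\log|P(i)|\leq Cc$.
\end{proposition}

\begin{proof}
Let $u=\log^+|P|$, let $M$ be as in Lemma~\ref{lem:upper}, and put $y=y_c$. Since $M(t)=O(t)$ and $y(t)\geq c(1+t)$, the number $\Lambda=\sup_{t\geq0}M(t)/y(t)$ is finite. Also, Lemma~\ref{lem:upper} holds for $s=\infty$ with the first term omitted. Put $\theta=(1+L)e^{-L/2}$. We shall show that
\begin{equation}\label{eq:goalupper}
M(t)\leq C(\theta\Lambda+1)\,y(t)\qquad(t\geq0).
\end{equation}
If $L$ is so large that $C\theta\leq\frac12$, this gives $\Lambda\leq2C$, and so $M(0)\leq2Cc$, as required.

\emph{Case 1: $t$ lies in the closed set $B=\{\tau\geq0\mid b(\tau-L)\leq y(\tau)\}$.} Put $g=b(\,\cdot-2L)$ and $s=\inf\{\tau\geq t\mid g(\tau)>y(\tau)\}$. Then $t+L\leq s\leq\infty$. On $[t,s)$ we have $g\leq\min(y,b)$, so \eqref{eq:y3} gives
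\[
g(t)+\int_t^se^{t-\tau}g(\tau)\,d\tau\leq4y(t).
\]
If $s$ is finite, then $g(s)\geq y(s)$, so that $y\leq b$ on $[s-L,s]$. By \eqref{eq:y4} and \eqref{eq:y1},
\[
y(s)\leq3e^{L/2}y(s-L)\leq3e^{-L/2}e^{s-t}y(t).
\]
Thus $e^{t-s}M(s)\leq3\theta\Lambda y(t)$. Lemma~\ref{lem:upper} with $\kappa=1$ yields \eqref{eq:goalupper}.

\emph{Case 2: $a(t)\leq y(t)$.} By symmetry let $q_+(t)\leq y(t)$. Put $g=q_+(\,\cdot-L)$ and
\[
s=\inf\{\tau\geq t\mid\tau\in B\text{ or }g(\tau)>y(\tau)\}.
\]
For $\tau\in[t,s)$ we have $q_+(\tau-L)\leq y(\tau)<b(\tau-L)$, and hence $y(\tau)<q_-(\tau-L)$. On this interval, therefore, $y<q_-\leq b$ and $g\leq\min(y,a)$. By \eqref{eq:y4},
\[
g(t)+\int_t^se^{(t-\tau)/2}g(\tau)\,d\tau\leq7y(t),\qquad e^{(t-s')/2}y(s')\leq3y(t)
\]
for all finite $s'\in[t,s]$. In view of Lemma~\ref{lem:upper} with $\kappa=\frac12$, it remains to bound $e^{(t-s)/2}M(s)$ when $s$ is finite.

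If $s\in B$, Case 1 bounds it by $3C(\theta\Lambda+1)y(t)$. If $s\notin B$, then $s$ is a limit of points $\tau\geq t$ with $g(\tau)>y(\tau)$, and all of these exceed $t+L$. So $s\geq t+L$ and $q_+(s-L)\geq y(s)$. It follows that $y\leq a$ on $[s-L,s]$, so $y$ is affine there. By \eqref{eq:y1}, $y(s)\leq(1+L)y(s-L)$. Taking $s'=s-L$ we find $e^{(t-s)/2}M(s)\leq3\theta\Lambda y(t)$.

\emph{Case 3: $y(t)<a(t)$.} On each component of the open set $\{y<a\}\subset(0,\infty)$ the function $y$ is affine. By hypothesis the components are therefore bounded, and Case 2 applies at their endpoints. Since $M$ is convex by the three circles theorem, \eqref{eq:goalupper} extends to their interiors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}(1)]
Assume $w\leq1$. A compactly supported monotone weight is straightening, so by symmetry we may assume that $w>0$ on $[0,\infty)$. With $L$ from Proposition~\ref{prop:upper}, let $\tilde q_\pm$ be the regularization of $q_\pm$ with parameters $(2,2L+4,0)$. Define
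\[
\tilde w(\pm e^t)=\exp(-\tilde q_\pm(t-2L-2)),\qquad\tilde w(0)=1.
\]
This weight is continuous, and by \eqref{eq:reg} there is $R>0$ such that $\tilde w(x)\leq w(2x)^2$ for $|x|\geq R$.

The regularized pair is not straightening. By Proposition~\ref{prop:upper}, the functional $P\tilde w\mapsto P(i)$ is bounded on a subspace of $C_0(\R)$. Hence $P(i)=\int P\tilde w\,d\eta$ for all $P$, with a finite complex measure $\eta$. The measure $(x-i)\tilde w\,d\eta$ annihilates the polynomials, and it is non-zero because $\int\tilde w\,d\eta=1$. Take its real or imaginary part, whichever is non-zero, and translate it by $R$ to the right to obtain $\sigma$.

We have $w(x+R)\geq w(2x)$ for $|x|\geq R$, and $w(x+R)\geq w(2R)>0$ for $|x|\leq R$. So $(1+|x|)\tilde w(x)$ is at most a constant times $w(x+R)$, and $\int w^{-1}\,d|\sigma|<\infty$.
\end{proof}

For the lower estimates we use the weighted equilibrium measure, in the following form \cite[Chapter I, Theorem 1.3 and Sections 4--5]{ST}. \emph{Let $Q:\R\to[0,\infty)$ be continuous with $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$, and let $D>0$. Then there are a positive measure $\omega$ of mass $D$ with compact support $\Sigma\subset\R$, and a constant $F$, such that
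\[
U(z)=\int\log|z-x|\,d\omega(x)+F
\]
is finite and continuous on $\C$, with $U\leq Q$ on $\R$ and $U=Q$ on $\Sigma$.}

The function $U$ is subharmonic, is harmonic off $\Sigma$, and satisfies $U(\bar z)=U(z)$. It is non-negative by the minimum principle. Having logarithmic growth, it is the Poisson integral of its boundary values in the upper half-plane. Put $m(t)=U(ie^t)>0$.

\begin{lemma}\label{lem:lower}
Suppose that $Q(\pm e^t)$ is non-decreasing in $t$ for both signs. Then
\begin{gather}
m(\tau)\geq e^{-|\tau-t|}m(t),\qquad U(e^{t+i\phi})\geq\tfrac12|\sin\phi|\,m(t),\label{eq:U1}\\
U(z)\leq60\,m(t)\qquad(|z|\leq e^t),\label{eq:U2}\\
C\,U(\pm e^t)\geq\min\big(m(t),Q(\pm e^{t-1})\big),\label{eq:U3}\\
C\,m(t)\geq\int_t^\infty e^{t-\tau}\big(U(e^\tau)+U(-e^\tau)\big)\,d\tau.\label{eq:U4}
\end{gather}
If $t\leq s$ and $-e^\tau\notin\Sigma$ for $t-1<\tau<s$, then also
\begin{equation}\label{eq:U5}
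C\,m(t)\geq e^{(t-s)/2}m(s)+\int_t^se^{(t-\tau)/2}U(e^\tau)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Inequalities \eqref{eq:U1} and \eqref{eq:U4} follow from pointwise bounds on the Poisson kernel.

Let $r=e^t$. For $0\leq\eta\leq2r$, Poisson's formula in $\operatorname{Im}z>\eta$ gives
\[
\int_{-2r}^{2r}U(\xi+i\eta)\,d\xi\leq5\pi r\,U(i(\eta+r))\leq15\pi r\,m(t).
\]
The integral of $U$ over the square $|\xi|,|\eta|\leq2r$ is thus at most $60\pi r^2m(t)$. The sub-mean value inequality on the disc of radius $r$ about $z$ gives \eqref{eq:U2}.

For \eqref{eq:U3} put $A=\min(m(t)/e,Q(\pm e^{t-1}))$. On the region $|\tau-t|<1$, $|\phi|<\pi/2$ consider the harmonic function
\[
h(\pm e^{\tau+i\phi})=A\cos\frac{\pi(\tau-t)}2\cdot\frac{\cosh(\pi\phi/2)}{\cosh(\pi^2/4)}\leq A.
\]
We have $h\leq U$ on the boundary of the region by \eqref{eq:U1}, and $h\leq Q=U$ at the points of $\Sigma$ inside it. Elsewhere $h-U$ is harmonic. So $h\leq U$ throughout, in particular at $\pm e^t$.

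For \eqref{eq:U5} put $H(\tau)=\int_0^{2\pi}U(e^{\tau+i\phi})\sin(\phi/2)\,d\phi$. By \eqref{eq:U1}, $H\geq m$. The function $U(e^{\tau+i\phi})$ is harmonic on $(t-1,s)\times(0,2\pi)$ and continuous on the closure. Two integrations by parts give
\[
H''(\tau)=\tfrac14H(\tau)-U(e^\tau)\qquad(t-1<\tau<s).
\]
To justify them, use the first Dirichlet eigenfunction of $(\delta,2\pi-\delta)$ in place of $\sin(\phi/2)$ and let $\delta\to0$ in the sense of distributions. Solving this equation with its Green function and discarding non-negative terms, we get
\[
H(t)\geq\frac{\sinh\frac12}{\sinh\frac{s-t+1}2}\Big(H(s)+2\int_t^s\sinh\frac{s-\tau}2\;U(e^\tau)\,d\tau\Big).
\]
Since $H(t)\leq Cm(t)$ by \eqref{eq:U2}, this gives \eqref{eq:U5} with the integral restricted to $\tau\leq s-1$. The rest of the integral is at most $Ce^{(t-s)/2}m(s)$, again by \eqref{eq:U2}.
\end{proof}

\begin{proposition}\label{prop:lower}
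There is an absolute constant $L\geq1$ with the following property. Let $(q_+,q_-)$ be a finite continuous normal pair for which $y_c$ is eventually affine. Put $Q(\pm e^t)=Lq_\pm(t+2L+1)$ and $Q(0)=0$, and let $D\geq\sup y_c'$. Then $U(i)\geq c/L$.
\end{proposition}

\begin{proof}
Put $y=y_c$ and $\lambda=\inf_\R m/y$. We have $\lambda>0$, since $m(t)\geq e^tm(0)$ for $t\leq0$ and $m(t)\sim Dt$ as $t\to\infty$. It suffices to prove $\lambda\geq1/L$. Suppose instead that $\beta=L\lambda<1$. We shall show that
\begin{equation}\label{eq:goallower}
C\,m(t)\geq\beta\,y(t)\qquad(t\in\R).
\end{equation}
This means $C\lambda\geq L\lambda$, a contradiction once $L>C$.

We make three preliminary observations. Put $g_\pm(\tau)=\min(y(\tau),Lq_\pm(\tau+2L))$. By \eqref{eq:U3},
\begin{equation}\label{eq:source}
C\,U(\pm e^\tau)\geq\lambda g_\pm(\tau).
\end{equation}
By \eqref{eq:U2},
\begin{equation}\label{eq:contact}
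60\,m(t)\geq Lq_\pm(t+2L)\quad\text{if }\pm e^\tau\in\Sigma\text{ for some }\tau\in[t-1,t].
\end{equation}
Finally, suppose that $g\geq Lq_\kappa$ on $[t,s]$, and put $J=\int_t^se^{\kappa(t-\tau)}g(\tau)\,d\tau$. By \eqref{eq:y2},
\begin{equation}\label{eq:J1}
y(t)\leq3e^{\kappa(t-\tau)}y(\tau)+J/L\qquad(t\leq\tau\leq s).
\end{equation}
Integrating this over $[s-L,s]$ shows that
\begin{equation}\label{eq:J2}
Ly(t)\leq4J\quad\text{if moreover }s\geq t+L\text{ and }g=y\text{ on }[s-L,s].
\end{equation}

\emph{Case 1: $Lb(t+L)\leq y(t)$.} Let $s=\inf\{\tau\geq t\mid Lb(\tau)>y(\tau)\}$. Then $s\geq t+L$, and $s$ is finite because $y$ is eventually affine. The function $g=\max(g_+,g_-)$ satisfies $g\geq Lb$ on $[t,s]$. Since $Lb(s)=y(s)$, we have $g=y$ on $[s-L,s]$. Now \eqref{eq:U4}, \eqref{eq:source} and \eqref{eq:J2} with $\kappa=1$ give $Cm(t)\geq\lambda J\geq\beta y(t)/4$.

\emph{Case 2: $La(t+2L)\leq y(t)<Lb(t+L)$.} By symmetry assume $y(t)<Lq_-(t+L)$. Then necessarily $Lq_+(t+2L)\leq y(t)$. If $-e^\tau\in\Sigma$ for some $\tau\in[t-1,t]$, we are done by \eqref{eq:contact}. Otherwise let $s$ be the infimum of those $\tau\geq t$ for which one of the following holds:
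\[
\text{(i) }-e^\tau\in\Sigma;\qquad\text{(ii) }Lq_-(\tau+L)\leq y(\tau);\qquad\text{(iii) }Lq_+(\tau+L)>y(\tau).
\]
It is finite, as (iii) holds for large $\tau$. By continuity,
\[
Lq_+(\tau+L)\leq y(\tau)\leq Lq_-(\tau+L)\qquad(t\leq\tau\leq s).
\]
In particular $g_+\geq La$ on $[t,s]$. Let $J$ correspond to $g=g_+$ and $\kappa=\frac12$. By \eqref{eq:U5} and \eqref{eq:source},
\begin{equation}\label{eq:case2}
C\,m(t)\geq e^{(t-s)/2}m(s)+\beta J/L.
\end{equation}
If (i) holds at $s$, then $60m(s)\geq y(s)$ by \eqref{eq:contact}. If (ii) holds at $s$, then Case 1 applies at $s$. Either way $Cm(s)\geq\beta y(s)$, and \eqref{eq:goallower} follows from \eqref{eq:case2} and \eqref{eq:J1} with $\tau=s$.

If neither of these closed conditions holds at $s$, then $s$ is a limit of points $\tau\geq t$ satisfying (iii), and all of these exceed $t+L$. So $s\geq t+L$ and $Lq_+(s+L)\geq y(s)$, whence $g_+=y$ on $[s-L,s]$. Now \eqref{eq:goallower} follows from \eqref{eq:case2} and \eqref{eq:J2}.

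\emph{Case 3: the remaining points.} Let $G$ be the closed set of those $t$ for which $La(t+2L)\leq y(t)$ or one of $\pm e^t$ lies in $\Sigma$. It contains $(-\infty,-2L]$. By Cases 1 and 2 and by \eqref{eq:contact}, inequality \eqref{eq:goallower} holds on $G$.

Let $N(t)$ be the mean of $U$ on $|z|=e^t$. By \eqref{eq:U1} and \eqref{eq:U2}, $m/\pi\leq N\leq60m$, so $CN-\beta y\geq0$ on $G$. On a component of $\R\setminus G$ the function $N$ is affine, because $U$ is harmonic in the corresponding annulus. Thus $CN-\beta y$ is concave there, and hence non-negative if the component is bounded. On an unbounded component its derivative is $CD-\beta y'\geq0$, with the same conclusion. This proves \eqref{eq:goallower} on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}(2)]
Assume $w\leq1$ and take $L$ from Proposition~\ref{prop:lower}. Regularize the profiles of $w$ with parameters $(\frac1{2L},-2L-2,2L+2)$, and fix $c>0$. The solution $y_c$ for the new pair is eventually affine. Since $y_c\leq ce^t$, it remains a solution when both profiles are replaced by their minimum with $ce^t$. Apply Proposition~\ref{prop:lower} to this finite pair, with an integer $D$. Then $U(i)\geq c/L$. Moreover $Q=0$ on $[-2,2]$, and \eqref{eq:reg} gives $Q(2x)\leq-\frac12\log w(x)$ for all $x$.

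Let $x\in\R$ and $z=x+i/18$. If $\xi\in\R$ and $|\xi-x|\leq(1+|x|)/2$, then $U(\xi)\leq Q(\xi)\leq Q(2x)$. For all other real $\xi$ we have $1+\xi^2\leq9(\xi-x)^2$. Poisson's formula therefore gives
\begin{equation}\label{eq:offaxis}
U(z)\leq Q(2x)+\tfrac12U(i).
\end{equation}

As $U$ is finite, $\omega$ has no atoms. Choose $x_1<\dots<x_D$ with $\omega((-\infty,x_j])=j$, and put
\[
P(\zeta)=\prod_{j=1}^D\frac{\zeta-x_j}{i-x_j},\qquad f(\xi)=\log\Big|\frac{z-\xi}{i-\xi}\Big|\quad(\xi\in\R).
\]
The distribution functions of $\omega$ and $\sum_j\delta_{x_j}$ differ by at most $1$ and agree near $\pm\infty$. Integration by parts shows that
\[
\log|P(z)|-\big(U(z)-U(i)\big)=\sum_jf(x_j)-\int f\,d\omega
\]
is at most the total variation of $f$. Now $e^{2f}$ is a non-constant quotient of quadratic polynomials, so $f$ takes each value at most twice. Also $-\log(18(2+|x|))\leq f\leq\log(2+|x|)$. The variation is thus at most $4\log(2+|x|)+C$.

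Since the zeros of $P$ are real, $|P(x)|\leq|P(z)|$. Together with \eqref{eq:offaxis} this gives
\[
|P(x)|\,w(x)\leq Ce^{-c/(2L)}(2+|x|)^4w(x)^{1/2}\qquad(x\in\R).
\]
We have $P(i)=1$, and the right hand side tends to $0$ uniformly as $c\to\infty$.
\end{proof}

\section{Integral criteria for determinacy}\label{sec:Hamburger}

We now pass to $\Rn$. The reduction to marginal distributions follows an idea of Petersen \cite{Petersen}. The argument for the exponentials is the one credited to Berg in \cite{deJeu}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\{v_1,\ldots,v_n\}$ be a basis of $\Rn$ and let $w_1,\ldots,w_n$ be straightening weights on $\R$. If $\mu$ is a positive Borel measure with
\[
\int_\Rn w_j((v_j,x))^{-1}\,d\mu(x)<\infty\qquad(j=1,\ldots,n),
\]
then $\mu$ is determinate and has the density property.
\end{theorem}

\begin{proof}
Use the coordinates $x_j=(v_j,x)$. The rapid decrease of the $w_j$ gives $\mu\in\measures$. Let $\nu\in\measures$ have the same moments.

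Fix $j$. The weights $w_j^{1/k}$ are straightening, so Theorem~\ref{thm:alt} provides polynomials $P_k$ with $P_k(i)=1$ and $|P_k|w_j^{1/k}\leq1/k$. The norm of $P_k(x_j)$ in $L_k(\mu)$ then tends to $0$. Hence $P_k(x_j)\to0$ in $L_p(\mu)$ for every finite $p$. The same holds for $\nu$, because the norms of a polynomial in $L_p(\mu)$ and $L_p(\nu)$ agree for even integers $p$. Therefore the polynomials $(1-P_k(x_j))/(x_j-i)$ converge to $(x_j-i)^{-1}$ in every $L_p(\mu+\nu)$ with $p<\infty$.

By H\"older's inequality, the functions which lie in the closure of the polynomials in all these spaces form an algebra. It is closed under conjugation and uniform limits, and it contains $1$ and all $(x_j-i)^{-1}$. By the Stone--Weierstrass theorem on $(\R\cup\{\infty\})^n$, it contains $C_c(\Rn)$. Thus $\mu=\nu$, and the polynomials are dense in $L_p(\mu)$.

Finally, let $f$ in the dual of $L_p(\mu)$ annihilate $e^{i(\xi,x)}$ for all $\xi\in S$. The Fourier transform of $f\mu$ is smooth and vanishes near an interior point $\xi_0$ of $\overline S$. Differentiating at $\xi_0$, we see that $e^{i(\xi_0,x)}f$ annihilates the polynomials. So $f=0$.
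\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $w_j$ be the restriction of $w$ to the $j$-th axis. By monotonicity $w(x)\leq w_j(x_j)$, so (1) implies (2), (3) and (4) by Theorem~\ref{thm:main}.

Suppose that $w_j$ is not straightening. Place the measure $\sigma$ of Theorem~\ref{thm:alt} on the $j$-th axis. Then $\mu=|\sigma|$ satisfies \eqref{eq:int} and has the same moments as the positive measure $\mu+\sigma\neq\mu$. The bounded function $d\sigma/d\mu$ annihilates the polynomials. So (2), (3) and (4) all fail.

For the last statement, the Hahn--Banach theorem shows that density fails exactly when a real measure $\sigma\neq0$ with $\int w^{-1}\,d|\sigma|<\infty$ annihilates the polynomials. We have just found such a measure when (1) fails. Conversely, its positive and negative parts would contradict (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
Write $T_j=T_{\mu,j}$. For $0\leq s<\mu(\Rn)$, the set where $T_j((v_j,x))\leq s$ has measure at most $2s$. So $T_j((v_j,x))^{-1/2}$ is integrable. If all $T_j$ are straightening, Theorem~\ref{thm:main} applies with $w_j=T_j^{1/2}$.

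If $T_j$ is not straightening, apply Theorem~\ref{thm:alt} to $T_j^2$. The tails of $|\sigma|$ are then $O(T_j^2)$. Transfer $\sigma$ to $\Rn$ by $r\mapsto rv_j'$, where $\{v_1',\ldots,v_n'\}$ is the dual basis, and put $\nu=\mu+|\sigma|$. The tails in the other $n-1$ directions are unchanged. As before, $\nu+\sigma$ has the same moments as $\nu$, and $d\sigma/d\nu$ annihilates the polynomials.
\end{proof}

Let us verify that the extended Carleman theorem \cite[Theorem 2.3]{deJeu} is a special case. Let $\mu$ be a probability measure, put $r_k=(\int(v_j,x)^{2k}\,d\mu)^{1/2k}$, and suppose that $\sum1/r_k=\infty$. The sequence $r_k$ is non-decreasing. If it is bounded, $T_{\mu,j}$ has compact support. If not, Chebyshev's inequality shows that both profiles of $T_{\mu,j}$ dominate the finite convex function $g(t)=\sup_k2k\log^+(e^t/r_k)$. Since $g(t)\geq\#\{k\mid r_k\leq e^{t-1}\}$, we have $\int^\infty ge^{-t}\,dt=\infty$. By Proposition~\ref{prop:explicit}(2), $T_{\mu,j}$ is straightening.

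The hypothesis of \cite[Theorem 4.1]{deJeu} implies this Carleman condition, as is shown in its proof. So that theorem is contained in ours. The inclusion is strict: the weights of Proposition~\ref{prop:example} equal $e^{-\sqrt x}$ for large $x$ and are not quasi-analytic.

\section{Determinacy in the sense of Stieltjes}\label{sec:Stieltjes}

A measure in $\measures$ supported in a cone $K$ is \emph{$K$-determinate} if no other such measure has the same moments. Since our weights may vanish on a half-line, this notion needs no separate theory. We can also allow mass outside the cone.

\begin{theorem}\label{thm:cone}
Let $K\neq\{0\}$ be a closed convex cone in $\Rn$ which contains no line. Let $w_0$ be a monotone weight on $\R$ with $w_0(-r)\leq w_0(r)$ for $r>0$. Put
\[
w(x)=w_0(\Vert x\Vert)\quad(x\in K),\qquad w(x)=w_0(-\Vert x\Vert)\quad(x\notin K).
\]
Then each of the statements (2), (3) and (4) of Theorem~\ref{thm:weights} holds for $w$ if and only if $w_0$ is straightening. If $w_0$ vanishes on $(-\infty,0)$, this is also equivalent to the $K$-determinacy of all measures satisfying \eqref{eq:int}.
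\end{theorem}

\begin{proof}
The dual cone of $K$ has interior points, so it contains a basis of unit vectors $v_j$. If $(v_j,x)\geq0$, then $w(x)\leq w_0(\Vert x\Vert)\leq w_0((v_j,x))$. If $(v_j,x)<0$, then $x\notin K$ and $w(x)=w_0(-\Vert x\Vert)\leq w_0((v_j,x))$. Theorem~\ref{thm:main} gives sufficiency.

For a unit vector $d\in K$ we have $w(rd)=w_0(r)$ for all $r\in\R$. If $w_0$ is not straightening, place the measure $\sigma$ of Theorem~\ref{thm:alt} on the line $\R d$ and argue as for Theorem~\ref{thm:weights}. When $w_0$ vanishes on $(-\infty,0)$, both $|\sigma|$ and $|\sigma|+\sigma$ are supported in $K$.
\end{proof}

If $w_0$ vanishes on $(-\infty,0)$, then by Proposition~\ref{prop:explicit}(3) it is straightening exactly when the even weight $r\mapsto w_0(r^2)$ is. This accounts for the square roots in \cite[Section 5]{deJeu}.

All criteria of that section imply that, in suitable coordinates, $\mu$ is supported where all $x_j\geq0$ and $\sum_k(\int x_j^k\,d\mu)^{-1/2k}=\infty$ for each $j$. The computation at the end of Section~\ref{sec:Hamburger}, applied to $\sqrt{x_j}$, shows that the tails of $\mu$ are then straightening. So these criteria give determinacy on $\Rn$ and the density property, without the additional condition on the marginal supports used there. For $n=1$ this determinacy is classical \cite{Wouk}.

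\section{Closing remark}\label{sec:closing}

Monotonicity refers to a system of coordinates. One might hope for a coordinate-free form of Theorem~\ref{thm:weights}, in which $w$ has convex superlevel sets and is tested on all lines through the origin. That statement is false.

\begin{proposition}
There is a continuous, strictly positive, rapidly decreasing weight $w$ on $\R^2$ with convex superlevel sets, whose restriction to every line through $0$ is straightening, and for which some indeterminate measure satisfies \eqref{eq:int}.
\end{proposition}

\begin{proof}
Let $B_r$ be the closed disc of radius $r$ about $0$, and let $\Gamma_k$ be the closed sector $2^{-k}\leq\arg x\leq2^{1-k}$. Start with $K_0=B_1$, $n_0=0$ and $W_0=1$. For $k\geq1$ choose $r_k\geq k$ with $K_{k-1}\subset B_{r_k}$, and an integer $n_k>\max(n_{k-1},2^{k+1}r_k)$. Let $K_k$ be the convex hull of $B_{r_k}\cup(\Gamma_k\cap B_{R_k})$, let $p_k$ be its Minkowski functional, and put $W_k=\max(W_{k-1},p_k^{n_k})$. We claim that $R_k$ can be chosen so that
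\begin{equation}\label{eq:Ak}
\deg P\leq n_k\ \text{ and }\ |P|\leq W_k\text{ on }K_k\quad\text{imply}\quad|P(i,0)|<2.
\end{equation}
This holds for $k=0$. Suppose that it holds for $k-1$, but fails for $k$ with arbitrarily large $R_k$. Since $W_k=W_{k-1}$ on $K_k$, compactness gives a polynomial $P$ with $|P(i,0)|\geq2$ and $|P|\leq W_{k-1}$ on $B_{r_k}\cup\Gamma_k$. Its growth on $\Gamma_k$ forces $\deg P\leq n_{k-1}$, which contradicts \eqref{eq:Ak} for $k-1$.

The function $W=\sup_kW_k$ equals $W_k$ on $K_k$. It is finite and convex, and it grows faster than every polynomial. Put $w=W^{-1/2}$. By \eqref{eq:Ak}, $|P(i,0)|\leq2\Vert P/W\Vert_\infty$ for all polynomials $P$. As in the proof of Theorem~\ref{thm:alt}(1), now with the factor $x_1-i$, we obtain a real measure $\sigma\neq0$ which annihilates the polynomials and has $\int W(1+\Vert x\Vert)^{-1}\,d|\sigma|<\infty$. Then $|\sigma|$ is indeterminate and satisfies \eqref{eq:int}.

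A fixed line through $0$ makes an angle of at least $2^{-k}$ with $\Gamma_k$ for all $k\geq k_0$, say. Since $K_k\subset B_{r_k}+\Gamma_k$, the line meets $K_k$ inside $B_{n_k}$. So both profiles of $w$ on the line dominate the convex function $g(t)=\frac12\sup_{k\geq k_0}n_k(t-\log n_k)$. As $g(1+\log n_k)\geq n_k/2$, the integral $\int^\infty ge^{-t}\,dt$ diverges, and Proposition~\ref{prop:explicit}(2) applies.
\end{proof}

A criterion for all weights with convex superlevel sets must therefore take into account how different directions interact. We do not know such a criterion.

\end{document}
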